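# Counting the Cells of SINR Diagrams with Elevated Base Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many connected cells the signal-to-interference-plus-noise ratio (SINR) diagram of $n$ base stations (BSs) with arbitrary powers can have. For BSs in $\mathbb R^d$, Kantor, Lotker, Parter, and Peleg left a gap between a linear lower bound and the upper bound $O(n^{d+1})$. We prove the upper bound $O(n^d)$ for every even pathloss exponent $\alpha$ and arbitrary BS heights. For receivers on the ground plane, this order is tight: one mast and one ring of elevated BSs produce $\lfloor (n-1)^2/4\rfloor$ cells. For BSs and receivers in the same space of dimension $d\ge3$, we identify a sharp transition. Every reception zone is connected if $\alpha\le d-2$, whereas a single zone can have $\Omega(n^{\lceil d/2\rceil})$ cells if $\alpha>d-2$.

## I. Introduction

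The SINR diagram of a wireless network records where each BS can be decoded while all BSs transmit. The connected components of these reception zones are called cells. Their number governs the size of an explicit coverage map and is a basic parameter in point location [1]–[3]. With equal powers and free-space pathloss, the zones are convex [1]. With unequal powers, they may be disconnected.

Kantor, Lotker, Parter, and Peleg [2] asked for the maximum number of cells. They obtained the sharp bound $2n-1$ in one dimension. In $\mathbb R^d$, they proved the bound $O(n^{d+1})$ from a polynomial description of the zones, which is available for even $\alpha$, and gave examples with linearly many cells in one zone. The problem was left open even for $d=2$, and we know of no published improvement of these bounds. Weighted Voronoi diagrams can have quadratically many cells [4], but they correspond to an infinite pathloss exponent. The related problem of Maxwell on equilibria of point charges [5] has recently been solved along lines [6]–[8]; these results do not count cells in higher dimensions.

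Our starting point is the work of Atzeni, Arnau, and Kountouris [9] on dense networks with elevated BSs. Their key observation is that a height $h$ turns the squared distance $r^2$ into $r^2+h^2$, which caps the power received from nearby BSs and hardly affects distant ones. They use it to compute average coverage in Poisson networks. We use it for a deterministic construction: BSs stacked on one mast dominate at different horizontal distances, and their zones have exact rotational symmetry. A single ring of interferers then breaks all these zones at once.

### A. Contributions

The main contributions are as follows.

- For even $\alpha$, we show that the diagram has $O(n^d)$ cells, for arbitrary positions, heights, and powers. This improves the bound of [2] by a factor $n$.
- For every $\alpha>0$, we construct elevated networks with $\lfloor(n-1)^2/4\rfloor$ cells on the ground plane. Hence, for even $\alpha$, the maximum is $\Theta(n^2)$.
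- In the model of [2] with $d\ge3$, we determine exactly when all zones are connected, and otherwise obtain $\Omega(n^{\lceil d/2\rceil})$ cells in one zone.

Several tools are borrowed. Lemma 1 adapts the quadtree constructions behind approximate Voronoi diagrams [10], [11]. Lemma 2 rests on Khovanskii's form of Rolle's theorem [12], also used in [5]. The power adjustment in Theorem 2 is a fixed-point problem of the kind studied in [13]. Theorem 3 draws on the polygon with small axial pairs of charges in [14], and on the use of several circles to obtain the exponent $\lceil d/2\rceil$, as in [15].

Section II describes the model, and Section III gives the upper bound. Sections IV and V treat the effects of the heights and of the pathloss exponent. Section VI compares the bounds, and Section VII concludes. All proofs are in the appendices.

## II. System Model

### A. Network and Channel Model

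Receivers lie in $\mathbb R^d$, identified with $\mathbb R^d\times\{0\}$. There are $n\ge2$ BSs at distinct points $s_i=(x_i,h_i)\in\mathbb R^d\times[0,\infty)$, with powers $p_i>0$. The pathloss is
$$\ell_i(x)\triangleq\big(|x-x_i|^2+h_i^2\big)^{-\alpha/2},\qquad \alpha>0 .$$
The case $d=2$ describes ground users served by elevated BSs. The model of [2] is the case $h_i=0$ for all $i$.

### B. SINR and Cells

Given a noise power $\sigma^2\ge0$ and a threshold $\theta>0$, define
$$\mathrm{SINR}_i(x)\triangleq\frac{p_i\ell_i(x)}{\sigma^2+\sum_{j\ne i}p_j\ell_j(x)},\qquad Z_i\triangleq\{x\in\mathbb R^d:\mathrm{SINR}_i(x)\ge\theta\}.$$
If $h_i=0$, the point $x_i$ belongs to $Z_i$ and to no other zone. A *cell* is a connected component of a zone $Z_i$, and $\mathcal N$ denotes the total number of cells.

## III. General Upper Bound

Bounding each zone separately costs $O(n^d)$ per zone. We avoid this loss using two facts: few BSs compete in any one part of space, and all zones are described by the same total received power.

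A *region* is a bounded open subset of $\mathbb R^d$ whose boundary lies in finitely many hyperplanes. Its *size* is the number of these hyperplanes. A list of regions has *overlap* $\omega$ if no point lies in more than $\omega$ of its entries.

**Lemma 1.** Let $0<\delta<1$. Let $X$ be a finite set of pairs $(x,i)$, with $x$ not a BS location, such that
$$p_i\ell_i(x)\ge\delta\sum_j p_j\ell_j(x).\tag{1}$$
Then there is a list of regions $\Omega_k$ with labels $i_k$, of overlap at most $C$ and total size at most $Cn$, such that every $(x,i)\in X$ satisfies $x\in\Omega_k$ and $i=i_k$ for some $k$. The constant $C$ depends only on $d,\alpha,\delta$.

*Proof:* See Appendix A-1. ∎

A solution of a square system is *nondegenerate* if the Jacobian matrix is invertible there.

**Lemma 2.** Let $F(x,t)$ be a polynomial map from $\mathbb R^d\times\mathbb R^q$ to $\mathbb R^d$, of degree at most $D$ in $x$ and $\kappa$ in $t$. Let $(\Omega_k)$ be a finite list of regions of overlap $\omega$ and total size $S$, and let $t_k\in\mathbb R^q$. The number of pairs $(x,k)$ such that $x\in\Omega_k$ is a nondegenerate zero of $F(\cdot,t_k)$ is at most
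$$C\big(\omega D^d+SD^{d-1}\big),\tag{2}$$
where $C$ depends only on $d,q,\kappa$.

*Proof:* See Appendix A-2. ∎

**Theorem 1.** Let $\alpha$ be an even integer. Every network satisfies
$$\mathcal N\le Cn^d,$$
where $C$ depends only on $d,\alpha,\theta$.

*Proof:* See Appendix A-3. ∎

**Remark 1.** The leading term $D^d$ in (2) is paid only once, although the parameter changes from region to region. This is the source of the improvement over [2].

## IV. The Effect of Unequal BS Heights

We first record the effect of a ring of $m$ equal interferers. For $A>2\rho\ge0$, let
$$G(\rho,\varphi)\triangleq\sum_{l=0}^{m-1}\Big(A-2\rho\cos\big(\varphi-\tfrac{2\pi l}{m}\big)\Big)^{-\alpha/2}.$$

**Lemma 3.** The following hold.

- *(a)* If $\rho>0$, then $G(\rho,0)>G(\rho,\pi/m)$.
- *(b)* If $m\ge4$ is even, then $G(\sqrt s,\varphi)$ is a power series in $s$ with positive coefficients. Its constant and linear coefficients do not depend on $\varphi$.

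*Proof:* See Appendix B-1. ∎

**Theorem 2.** Let $d=2$, $\alpha>0$, $\theta>0$, $\sigma^2\ge0$, $K\ge1$, and $m\ge2$. There is a network of $K+1$ BSs on one vertical mast and $m$ BSs on one horizontal ring in which $K$ zones each have at least $m$ cells with nonempty interior.

*Proof:* See Appendix B-2. ∎

Taking $K=\lfloor(n-1)/2\rfloor$ and $m=\lceil(n-1)/2\rceil$ determines the order of growth.

**Corollary 1.** Let $\alpha$ be even and $n\ge5$. The maximum of $\mathcal N$ over all networks of $n$ BSs above the ground plane satisfies
$$\Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor\le\max\mathcal N\le Cn^2 .$$

**Remark 2.** The heights are essential to this construction. BSs at a common point would have proportional signals. Different heights make their relative strengths depend on the distance to the mast while preserving rotational symmetry.

## V. The Effect of the Pathloss Exponent

We now consider the model of [2], where BSs and receivers occupy the same space. For $d=3$, the last coordinate plays the role of height.

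**Theorem 3.** Let $d\ge3$, $\theta>0$, $\sigma^2\ge0$, and $h_i=0$ for all $i$.

- *(a)* If $\alpha\le d-2$, every zone is connected, so $\mathcal N=n$.
- *(b)* If $\alpha>d-2$, let $k=\lceil d/2\rceil-1$ and $t=\lfloor(n-5)/(2k+2)\rfloor$, and assume $t\ge2$. Some network of $n$ BSs has a zone with at least $2^kt^{k+1}$ cells.

*Proof:* See Appendix C. ∎

**Remark 3.** In [2], zones in $\mathbb R^d$ are shown to be connected when all BSs lie in a hyperplane. Part *(a)* places no restriction on the positions. Part *(b)* shows that, in physical space, one zone can have $2\lfloor(n-5)/4\rfloor^2$ cells for every $\alpha>1$.

## VI. Discussion

The table compares the bounds on the maximum of $\mathcal N$ for free-space pathloss, $\alpha=2$.

| Setting | Bounds in [2] | This paper |
|---|---|---|
| Plane, elevated BSs | not considered | $\Theta(n^2)$ |
| Plane, BSs on the ground | $\Omega(n)$, $O(n^3)$ | $O(n^2)$ |
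| $\mathbb R^3$ | $\Omega(n)$, $O(n^4)$ | $\Omega(n^2)$, $O(n^3)$ |
| $\mathbb R^d$, $d\ge4$ | $O(n^{d+1})$ | exactly $n$ |

The first and last rows are tight; the other two are not shown to be. Theorem 1 also does not cover exponents other than even integers. The lower bounds are worst-case results, which use widely separated scales and carefully adjusted parameters.

## VII. Conclusions

For even pathloss exponents, the SINR diagram of $n$ elevated BSs has at most quadratically many cells on the ground, and this order is attained. The upper bound also improves the known estimate in every dimension $d\ge2$. When BSs and receivers share a space of dimension $d\ge3$, disconnected zones exist exactly for $\alpha>d-2$. Determining the exact order in the remaining rows of the table is left for future work.

## Appendix A: General Upper Bound

### 1) Proof of Lemma 1

Order the BSs so that $p_1\ge\dots\ge p_n$, and let $L=\lceil2^\alpha/\delta\rceil$. To each $i\le L$, assign one open cube containing all points that occur in $X$.

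For $i>L$, let $r_i>0$ be the distance in $\mathbb R^{d+1}$ from $s_i$ to its $L$th nearest point among $s_1,\dots,s_{i-1}$. If $(x,i)\in X$, then $|x-s_i|<r_i$. Otherwise, these $L$ BSs would lie within $2|x-s_i|$ of $x$, and each would deliver at least $2^{-\alpha}p_i\ell_i(x)$, contradicting (1).

Translate the dyadic grid so that no point occurring in $X$ lies on a face of a dyadic cube. Cover the ball $\{|x-x_i|<r_i\}$ by at most $3^d$ dyadic cubes whose side lies in $[r_i,2r_i)$. Let $\mathcal D$ be the set of all these cubes, so $|\mathcal D|\le3^dn$.

For $Q\in\mathcal D$, let $Q^\circ$ be the interior of $Q$ minus the closed cubes of $\mathcal D$ strictly contained in $Q$. The regions $Q^\circ$ are disjoint. The faces of each cube are needed only for its own region and that of its parent in $\mathcal D$. Hence the total size is at most $4d|\mathcal D|$.

Let $I(Q)$ be the set of indices $i>L$ having a pair $(x,i)\in X$ with $x\in Q^\circ$. Every pair with $i>L$ arises in this way, from the smallest cube of $\mathcal D$ containing $x$. If $\lambda$ is the side of $Q$, then $r_i>\lambda/2$ for all $i\in I(Q)$. We bound $|I(Q)|$ in two parts.

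*Far BSs.* Suppose that $J$ indices in $I(Q)$ satisfy $\operatorname{dist}(s_i,Q)\ge\operatorname{diam}Q$. Their pathlosses vary by a factor of at most $2^\alpha$ on $Q$. Choose the one with the smallest $M_i=\max_Qp_i\ell_i$. Applying (1) at its point gives $M_i\ge\delta J2^{-\alpha}M_i$, so $J\le L$.

*Near BSs.* The remaining BSs of $I(Q)$ lie in a ball of radius $2\sqrt d\,\lambda$ in $\mathbb R^{d+1}$. Cover it by $C_d$ sets of diameter at most $\lambda/2$. Each set contains at most $L$ of these BSs, since otherwise the one with the largest index would have $r_i\le\lambda/2$.

Thus $|I(Q)|\le L(1+C_d)$. The labeled regions $(Q^\circ,i)$ with $i\in I(Q)$, together with the initial cubes, have the required properties. ∎

### 2) Proof of Lemma 2

We use the bihomogeneous Bézout bound [16]: a square system in $(x,y)\in\mathbb R^d\times\mathbb R^r$, of degree at most $D$ in $x$ and $\kappa$ in $y$, has at most $\binom{d+r}{d}D^d\kappa^r$ nondegenerate solutions.

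We prove the following statement by induction on $q$, for all degree bounds. Let $0\le q\le r$, and let $E$ consist of $d+r-q$ polynomials of degree at most $D$ in $x$ and $\kappa$ in $y$, one of which is $|y|^2-A$. Let $\nu_k$ count the nondegenerate solutions of
$$E(x,y)=0,\qquad (y_1,\dots,y_q)=t_k,\qquad x\in\Omega_k .\tag{3}$$
Then $\sum_k\nu_k$ is bounded by (2), with $C$ depending on $d,r,\kappa$.

This implies the lemma. Take $r=q+1$, $A>\max_k|t_k|^2$, and $E=(F(x,y_1,\dots,y_q),\,|y|^2-A)$.

For $q=0$, the system does not depend on $k$, and the statement follows from Bézout's bound and the overlap.

For $q\ge1$, let $L_k$ be the affine space on which $y_l=t_{k,l}$ for $l<q$. By Sard's theorem, there is an arbitrarily small vector that is a regular value of $E$ on every $L_k$, and on the intersection of $L_k$ with each hyperplane of $\Omega_k$. Subtract this vector from $E$. The finitely many counted solutions persist by the implicit function theorem.

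Now $\Gamma_k=L_k\cap\{E=0\}$ is a smooth curve. If $\Omega_k$ has size $S_k$, then $\Gamma_k$ meets its hyperplanes in at most $CS_kD^{d-1}$ points, by Bézout's bound. The part of $\Gamma_k$ over $\Omega_k$ is bounded, because $|y|$ is fixed. It therefore consists of loops and of at most $CS_kD^{d-1}$ open arcs ending at those points.

Let $J$ be the Jacobian determinant of $(E,y_1,\dots,y_q)$. Its degrees in $x$ and $y$ are at most $(d+r)D$ and $(d+r)\kappa$. By cofactor expansion, $J$ is the derivative of $y_q$ along a nowhere vanishing tangent field of $\Gamma_k$.

On a loop or arc, $j\ge1$ counted solutions delimit at least $j$ or $j-1$ disjoint subarcs, respectively. On each subarc, $y_q$ has equal end values and $J$ is nonzero at the ends. Thus $J$ takes both signs, and hence every sufficiently small value, in its interior.

Choose one such value $\varepsilon$ that is regular for $J$ on all the curves $\Gamma_k$. The system
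$$E=0,\qquad J=\varepsilon,\qquad y_l=t_{k,l}\quad(l<q)$$
then has at least $\nu_k-CS_kD^{d-1}$ nondegenerate solutions over $\Omega_k$. It has the form (3) with $q-1$ in place of $q$. Summing over $k$ completes the induction. ∎

### 3) Proof of Theorem 1

Let $\gamma=\theta/(1+\theta)$, and define
$$T\triangleq\sigma^2+\sum_jp_j\ell_j,\qquad \Phi_i\triangleq T/\ell_i .$$
The function $\Phi_i$ extends continuously to $\mathbb R^d$ with values in $(0,\infty]$, and $Z_i=\{\Phi_i\le p_i/\gamma\}$.

At most $n$ cells contain their own BS. Take any finite collection of the other cells, and choose a point in each. Let $B=\{|x|<R\}$ contain these points and all the $x_i$.

Choose $c_i\in(p_i/\gamma,\,2p_i/\gamma)$ close to $p_i/\gamma$. The points chosen in $Z_i$, together with $x_i$ if $h_i=0$, then lie in distinct components of $\bar B\cap\{\Phi_i\le c_i\}$. This is possible because a decreasing intersection of compact connected sets is connected.

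Consequently, the chosen points of $Z_i$ lie in distinct components $U$ of $B\cap\{\Phi_i<c_i\}$, and no $\bar U$ contains a BS. The function
$$\psi_i(x)\triangleq(R^2-|x|^2)\big(c_i-\Phi_i(x)\big)$$
is smooth near $\bar U$, positive on $U$, and zero on $\partial U$. Let $b_i$ be a sufficiently small regular value of $\nabla\psi_i$. Then $\psi_i(x)-b_i\cdot x$ has a nondegenerate maximum in each $U$.

Let $X$ contain one such point for each $U$, labeled by $i$. Since $\Phi_i<2p_i/\gamma$ there, (1) holds with $\delta=\gamma/2$.

Because $\alpha$ is even, $W=\prod_j\ell_j^{-1}$ and $WT$ are polynomials of degree at most $\alpha n$. For $t=(\xi,\eta,c,b)\in\mathbb R^{2d+2}$, set
$$F(x,t)\triangleq W(x)^2\Big(\nabla_x\Big[(R^2-|x|^2)\big(c-(|x-\xi|^2+\eta)^{\alpha/2}\,T(x)\big)\Big]-b\Big).$$
This is a polynomial map of degree at most $2\alpha n+\alpha+2$ in $x$ and $\alpha$ in $t$. For $(x,i)\in X$, we have $W(x)\ne0$, so $x$ is a nondegenerate zero of $F(\cdot,t)$ at $t=(x_i,h_i^2,c_i,b_i)$.

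Apply Lemma 2 to the regions of Lemma 1, giving each region the parameter of its label. Since $\omega=O(1)$, $S=O(n)$, and $D=O(n)$, we obtain $|X|=O(n^d)$. The finite collection of cells was arbitrary, so $\mathcal N\le n+O(n^d)$. ∎

## Appendix B: The Effect of Unequal BS Heights

### 1) Proof of Lemma 3

Write $(A-2u)^{-\alpha/2}=\sum_pa_pu^p$, where all $a_p>0$. Then $G=\sum_pa_p\rho^p\kappa_p(\varphi)$, with
$$\kappa_p(\varphi)=\sum_{l=0}^{m-1}\cos^p\big(\varphi-\tfrac{2\pi l}{m}\big)=\frac m{2^p}\sum_{\substack{0\le j\le p\\ m\,\mid\,p-2j}}\binom pj\cos\big((p-2j)\varphi\big).$$
Thus $\kappa_p(0)\ge\kappa_p(\pi/m)$, with strict inequality for $p=m$. This proves *(a)*.

For even $m\ge4$, $\kappa_p$ vanishes for odd $p$ and is positive for even $p$. Moreover, $\kappa_0=m$ and $\kappa_2=m/2$. This proves *(b)*. ∎

### 2) Proof of Theorem 2

Define
$$b_0=1,\qquad b_j=\theta\Big(1+2\sum_{i<j}b_i\Big),\qquad b=\sum_{j=0}^Kb_j,\qquad P=\frac{2b}{\theta}.$$
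Choose $\Lambda\ge2$ so large that
$$(1+1/\Lambda)^{\alpha/2}\le2,\qquad(2/\Lambda)^{\alpha/2}(b+P)\le\tfrac12,\qquad b\Lambda^{-\alpha}<\theta .\tag{4}$$
Multiplying all powers by a constant is equivalent to dividing the noise by it. We may therefore assume $\sigma^2(2\Lambda^{2K+1})^{\alpha/2}\le\frac12$.

Place BS $j$ above the origin at height $\Lambda^j$, for $0\le j\le K$, and set $p_0=1$. Let $H=\Lambda^{K+1}$. Place $m$ further BSs, each of power $P/m$, at height $H$ above the points $He^{2\pi\mathrm il/m}$. Their total received power is denoted by $I_{\rm ring}$.

*Adjusting the powers.* For $p=(p_1,\dots,p_K)$ and $1\le j\le K$, define
$$M_j(p)\triangleq\theta\inf_{x\in\mathbb R^2}\frac{\sigma^2+I_{\rm ring}(x)+\sum_{0\le i\le K,\ i\ne j}p_i\ell_i(x)}{\ell_j(x)} .$$
Each $M_j$ is finite and concave on the positive orthant, hence continuous. Since $\ell_0\ge\ell_j$, we have $M_j\ge\theta$.

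Let $p\in\prod_j[\theta,b_j]$, and evaluate the quotient at $|x|^2=\Lambda^{2j+1}$. For each lower BS, $\ell_i/\ell_j\le(1+1/\Lambda)^{\alpha/2}$. For each higher BS, including those on the ring, this ratio is at most $(2/\Lambda)^{\alpha/2}$. By (4),
$$M_j(p)\le\theta\Big(2\sum_{i<j}b_i+\tfrac12+\tfrac12\Big)=b_j .$$
Brouwer's theorem gives a fixed point $p=M(p)$. For these powers,
$$\sup_x\mathrm{SINR}_j(x)=\theta,\qquad 1\le j\le K.\tag{5}$$

*Separating the cells.* We have
$$\mathrm{SINR}_j(0)\le b\Lambda^{-\alpha}<\theta,\qquad \limsup_{|x|\to\infty}\mathrm{SINR}_j(x)\le b/P=\theta/2 .$$
Hence the supremum in (5) is attained, and only at points $x\ne0$.

Let $\mathcal R$ be the union of the $m$ rays from the origin at angles $2\pi l/m$. Rotating a nonzero point of $\mathcal R$ by $\pi/m$ leaves the mast signals unchanged. It strictly decreases $I_{\rm ring}$, by Lemma 3*(a)* with $A=|x|^2+2H^2$ and $\rho=H|x|$. Thus no maximizer lies on $\mathcal R$, and $\sup_{\mathcal R}\mathrm{SINR}_j<\theta$. By symmetry, each of the $m$ open sectors contains a maximizer.

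Finally, replace $p_0$ by $1-\eta$. For $1\le j\le K$, this increases $\mathrm{SINR}_j$ strictly, by a factor of at most $1/(1-\eta)$. For small $\eta>0$, the zone $Z_j$ still avoids $\mathcal R$ and has interior points in every sector. It therefore has at least $m$ cells with nonempty interior. ∎

## Appendix C: The Effect of the Pathloss Exponent

Place BS 1 at the origin, and apply the inversion $v=x/|x|^2$. Set $a_j=x_j/|x_j|^2$ and $w_j=p_j|a_j|^\alpha$. The identity $|x-x_j|=|v-a_j|/(|v||a_j|)$ gives
$$\frac{p_1}{\mathrm{SINR}_1(x)}=g(v)\triangleq\sum_{j\ge2}w_j|v-a_j|^{-\alpha}+\sigma^2|v|^{-\alpha}.\tag{6}$$
Thus $Z_1\setminus\{0\}$ is homeomorphic to $\{v\ne0:g(v)\le c\}$, where $c=p_1/\theta$. Any distinct nonzero $a_j$ and any positive $w_j,c$ arise from a network.

### 1) Proof of Theorem 3(a)

Since $\Delta|v|^{-\alpha}=\alpha(\alpha+2-d)|v|^{-\alpha-2}\le0$, the function $g$ is superharmonic away from its poles. It is analytic and nonconstant there, so the strong minimum principle excludes local minima.

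It follows that $\{g<c\}$ has no bounded component and is dense in $\{g\le c\}$. It also contains the exterior of a ball, so it is connected. Removing the origin from this open set preserves connectedness. Hence $Z_1\setminus\{0\}$ is connected, and so is $Z_1$. The same argument applies to every BS. ∎

### 2) Proof of Theorem 3(b)

Write $v=(u,y,z)\in\mathbb C^k\times\mathbb R^e\times\mathbb R$, where $e=d-2k-1\in\{0,1\}$. If $e=0$, all terms involving $y$ are omitted. Let $m=2t$ and $K=t$.

*Step 1: a background that is flat in the vertical direction.* Set
$$T_0=\frac{4(k+e)}{\alpha(\alpha+2-d)}>0 .$$
Place the following poles on the unit sphere:

- the $m$th roots of unity in each complex coordinate plane, each with weight $\dfrac{2(T_0+2/\alpha)}{m(\alpha+2)}$;
- the two points $\pm e_y$, each with weight $\dfrac{T_0+4/\alpha}{2(\alpha+2)}$;
- the two points $\pm e_z$, each with weight $\dfrac{T_0}{2(\alpha+2)}$.

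The weights sum to $T_0$. For $|a|=1$,
$$|v-a|^{-\alpha}=1+\alpha\,a\cdot v+\tfrac\alpha2\big[(\alpha+2)(a\cdot v)^2-|v|^2\big]+O(|v|^3).$$
Summing, the field of these poles is
$$B(v)=T_0+|u|^2+2y^2+O(|v|^3).\tag{7}$$

*Step 2: one elevated pair.* Let $w=2^{\alpha/2+1}/\alpha$ and $s=|u|^2$, and define
$$V(v)\triangleq s+2y^2+w\sum_\pm\big(s+y^2+(z\pm1)^2\big)^{-\alpha/2}.$$
As a function of $(s,y,z)$, it has a critical point at $(1,0,0)$. Its value there is $\mu=1+4/\alpha$, and its Hessian is $\operatorname{diag}\big(\frac{\alpha+2}4,2,\alpha\big)$.

Hence there are $\delta\in(0,\frac12)$ and $\tau\in(0,\mu]$ such that, on the compact shell $\Sigma=\{|s-1|\le\delta,\ |y|\le\delta,\ |z|\le\delta\}$,
$$\min_\Sigma V=\mu,\qquad\min_{\partial\Sigma}V\ge\mu+3\tau .\tag{8}$$

*Step 3: $K$ pairs with equal minima.* Let $\eta=(\eta_1,\dots,\eta_K)\in[1,2]^K$, $D\ge5$, and $\varepsilon>0$. Add poles at $\varepsilon(jD\pm\eta_j)e_z$, each with weight $w(\varepsilon\eta_j)^{\alpha+2}$. Denote the total field by $f$, and let $\Sigma_j=\varepsilon(jDe_z+\eta_j\Sigma)$. These shells are disjoint and avoid the vertical axis.

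For $\xi\in\Sigma$, (7) gives
$$\frac{f\big(\varepsilon(jDe_z+\eta_j\xi)\big)-T_0}{\varepsilon^2}=\eta_j^2V(\xi)+E_j(\xi,\eta).\tag{9}$$
The other pairs contribute at most $2Kw2^{\alpha+2}(D-3)^{-\alpha}$ to $E_j$. For fixed $D$, the remainder in (7) contributes $O(\varepsilon)$, uniformly in $\xi$ and $\eta$. Choose $D$ large and then $\varepsilon$ small, so that $|E_j|\le\tau$ and all shells and added poles lie in $\{|v|<1\}$.

Let $\mu_j(\eta)$ be the minimum of (9) over $\Sigma$. It is continuous, and $\Delta_j=\mu_j-\eta_j^2\mu$ satisfies $|\Delta_j|\le\tau\le\mu$. The map
$$\eta\mapsto\Big(\sqrt{2-\Delta_j(\eta)/\mu}\Big)_{j=1}^K$$
sends $[1,2]^K$ into itself. At a fixed point, $\mu_j=2\mu$ for all $j$. Thus $f$ has the same minimum $c_0=T_0+2\mu\varepsilon^2$ on every shell. By (8) and (9), $f>c_0$ on every $\partial\Sigma_j$.

*Step 4: splitting the shells.* Call a point a *wall point* if some $u_i$ is zero or has argument in $(2\pi/m)\mathbb Z$. We show that no wall point minimizes $f$ on $\Sigma_j$.

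With $|u|,y,z$ fixed, only the ring terms of $f$ vary. Their sum is a positive multiple of $\sum_iG(|u_i|,\arg u_i)$, with $A=1+|v|^2$.

- If $u_i\ne0$ has argument in $(2\pi/m)\mathbb Z$, rotating it by $\pi/m$ decreases $f$, by Lemma 3*(a)*.
- If $u_i=0$, choose $i'$ with $u_{i'}\ne0$. By Lemma 3*(b)*, the derivative of $G(\sqrt s,\varphi)$ at any $s>0$ exceeds its derivative at zero, which is independent of $\varphi$. Transferring a small amount from $|u_{i'}|^2$ to $|u_i|^2$ therefore decreases $f$.

The wall points divide the interior of each shell into $m^k$ disjoint open chambers. Rotations of the $u_i$ by multiples of $2\pi/m$ preserve $f$ and permute these chambers transitively. Thus each of the $Km^k$ chambers contains a point where $f=c_0$, while $f>c_0$ on its boundary.

By compactness, some $c>c_0$ satisfies $f>c$ on all chamber boundaries. These strict inequalities persist under small uniform perturbations on the shells. We can therefore absorb the noise term in (6) by scaling all powers up.

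The construction uses $1+km+2e+2+2K\le n$ BSs. Any remaining BSs can be added outside the shells with sufficiently small weights. Each chamber then contains a separate cell of $Z_1$, which gives at least $Km^k=2^kt^{k+1}$ cells. ∎
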